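\documentclass[a4paper]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}

\title{The existence of a conservation law for a reversible cellular
automaton is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Can an algorithm tell, from the rule of a cellular automaton, whether it
conserves some non-trivial additive quantity? For unrestricted automata,
Formenti, Kari and Taati showed that none can, see \cite{FKT}. Kari and Taati
asked in \cite{KT} whether this is still so for reversible or surjective
automata. We prove that it is, in every dimension and with 48 states, both for
real quantities and for quantities with values in an abelian group. The
automata we construct have either infinitely many independent conservation
laws or none, even if real interactions of infinite range are allowed.
\end{abstract}
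{\bf Keywords}: cellular automata, reversibility, conservation laws,
undecidability

\section{Introduction}

Let $F$ be a cellular automaton on $S^{\Z^d}$, where $S$ is a finite set of
states. It is {\bf reversible} if it has an inverse which is a cellular
automaton. Two configurations are {\bf asymptotic} if they differ in finitely
many cells. Let $f$ be a function from $S^{\Z^d}$ to an abelian group, depending
on finitely many cells. For asymptotic $x$ and $x'$, put
\[
\Delta_f(x,x')=\sum_{i\in\Z^d}\bigl(f(\sigma^ix')-f(\sigma^ix)\bigr),
\qquad\hbox{where }(\sigma^ix)(j)=x(i+j).
\]
We say that $f$ is a {\bf conservation law} of $F$ if
$\Delta_f(Fx,Fx')=\Delta_f(x,x')$ for all such pairs. The law is {\bf trivial}
if $\Delta_f=0$. Real laws are {\bf independent} if the corresponding maps
$\Delta_f$ are linearly independent.

The real laws of a given range can be computed by linear algebra, see
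\cite{HT}. Without a bound on the range, the existence of a non-trivial law is
undecidable, already for $d=1$, see \cite{FKT}. The automata used as models of
microscopic physics, however, are reversible. Several dynamical properties of
reversible automata are undecidable, such as periodicity \cite{KO}, sensitivity
and mixing \cite{Luk}. For conservation laws, the reversible and the surjective
cases are stated as an open problem in section~5 of \cite{KT}.

As in \cite{FKT}, our laws count computations which run forever in a bounded
space. The difficulty is to exclude every other law. It would be enough to
erase all finite patterns, but a reversible automaton cannot do that. In
section~2, we construct a set of reversible local moves, the gates, such that
each finite pattern is erased by {\em some} sequence of moves, unless a given
Turing machine halts. In section~3, we turn any set of gates into one
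reversible automaton which conserves exactly what the gates conserve. In
section~4, we combine the two constructions and obtain:

\begin{theorem}\label{main}
Fix $d\ge1$. No algorithm decides whether a reversible cellular automaton on
$\Z^d$ with $48$ states has a non-trivial real conservation law. The same holds
for laws with values in any fixed non-zero abelian group, and for laws with
values in an unspecified abelian group.
\end{theorem}

Reversible automata are surjective, so both cases of the problem are settled.
The automaton may be given together with its inverse: the theorem does not rest
on the undecidability of reversibility for $d\ge2$, proved in \cite{Kari}. Laws
with values in a semigroup, also studied in \cite{FKT}, raise no decision
problem here. Indeed, a reversible automaton always preserves the property of
having two adjacent cells in different states, and this is a law with values in
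$(\{0,1\},\max)$.

\section{Energies and gates}

Each alphabet used for configurations below has a distinguished state~$0$. The
{\bf support} of a configuration is the set of its non-zero cells, and the
configuration is {\bf finite} if its support is finite. A {\bf row} is a line of
$\Z^d$ parallel to the first axis. For a cell $i$ and an integer $j$, we write
$i+j$ for the cell which lies $j$ steps to the right of $i$ in its row.

\subsection{Properties of the energies}

We shall exclude a class of conserved quantities which is wider than that of
the introduction. Let $\Lambda$ be an abelian group with a translation
invariant metric, and let $|\lambda|$ be the distance from $\lambda$ to~$0$. We
have in mind the real line, and an arbitrary abelian group with the discrete
metric.

An {\bf energy} is a map $\Delta$ from the asymptotic pairs to $\Lambda$ such
that:
\begin{itemize}
\item[$(i)$] $\Delta(x,x'')=\Delta(x,x')+\Delta(x',x'')$;
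\item[$(ii)$] for each $\varepsilon>0$ there is an $r$ with the following
property. Let $i$ be any cell, and let $(x,x')$ and $(y,y')$ be pairs, each of
which differs at most at~$i$. If $x=y$ and $x'=y'$ within distance $r$ of~$i$,
then $|\Delta(x,x')-\Delta(y,y')|\le\varepsilon$.
\end{itemize}
It is {\bf conserved} by $F$ if $\Delta(Fx,Fx')=\Delta(x,x')$ identically. Every
$\Delta_f$ is a shift invariant energy. Absolutely summable, shift invariant
real interactions of infinite range also define energies. In general, we do not
require an energy to be shift invariant.

\begin{lemma}\label{cont}
Let $\varepsilon$ and $r$ be as in $(ii)$. Assume that each of the pairs
$(x,x')$ and $(y,y')$ differs only inside a finite set $D$, and that $x=y$ and
$x'=y'$ within distance $r$ of~$D$. Then
$|\Delta(x,x')-\Delta(y,y')|\le|D|\,\varepsilon$.

In particular, $\Delta$ is continuous on the pairs which differ only
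inside~$D$, and $\Delta=0$ as soon as it vanishes on all pairs of finite
configurations.
\end{lemma}

\begin{proof}
Change the cells of $D$ one at a time, in the same order for both pairs, and
apply $(i)$ and $(ii)$. For the last assertion, replace both configurations of a
pair by $0$ outside larger and larger balls. \qed
\end{proof}

Let $B$ be an alphabet with at least two states and let $m\ge2$. A {\bf gate} is
a permutation of $B^m$ which exchanges two words and fixes the others. Consider
gates $g_1,\dots,g_J$, with $J\ge1$. Denote by $g_{j,i}$ the involution of
$B^{\Z^d}$ which applies $g_j$ to the cells $i,\dots,i+m-1$, and by $\Gamma$ the
group generated by all the~$g_{j,i}$. An energy $\Delta$ on $B^{\Z^d}$ is
{\bf conserved by the gates} if $\Delta(y,g_{j,i}y)=0$ for all $y$, $j$ and~$i$.
By $(i)$, we then have $\Delta(y,\gamma y)=0$ for all $\gamma\in\Gamma$.

\subsection{The bounded machine and its construction}

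Let $M$ be a deterministic Turing machine with a one-sided tape, started on the
blank tape. We assume that it never moves off the left end, and that it always
has a move unless it is in its halting state.

We define a deterministic machine $\mathcal A$ which works on a finite tape,
of any length, placed between two end markers. Its head senses an adjacent
marker and never moves onto it. Each tape cell holds a tape symbol of~$M$,
possibly a state of~$M$, and possibly a tick. The machine repeats the following
{\bf round}:
\begin{enumerate}
\item Find the leftmost cell which holds a state of $M$. Stop if there is none.
\item If this is the halting state, write the initial configuration of $M$ on
the whole tape and remove all ticks. This ends the round, which is then called
a {\bf reset}.
\item Otherwise, perform one move of $M$ at this cell, and stop if the move would
leave the tape. Then tick the leftmost cell which has no tick. Stop if there is
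none.
\end{enumerate}
A round consists of a bounded number of sweeps and local operations. Hence,
from any state, head position and tape content, $\mathcal A$ either stops or
reaches the beginning of a round. Restarting a simulation is a known way to
deal with arbitrary initial configurations, see \cite{Caron,BCN}.

\begin{lemma}\label{machine}
The machine $\mathcal A$ has an infinite run, from some configuration on some
finite tape, if and only if $M$ halts.
\end{lemma}

\begin{proof}
A complete round which is not a reset increases the number of ticks. So an
infinite run contains infinitely many resets. Between two consecutive ones, $M$
is simulated from its initial configuration to its halting state. Conversely,
if $M$ halts after $T$ moves, then $\mathcal A$ runs forever after a reset on a
tape of $T+2$ cells. \qed
\end{proof}

We write the configurations of $\mathcal A$ as words. Let $\Sigma$ be its tape
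alphabet and $Q$ its set of states. Put $H=Q\times\Sigma$, and take two copies
$\Sigma_\ell$ and $\Sigma_r$ of $\Sigma$ for the cells to the left and to the
right of the head. Let
$\Omega=\{\vdash,\dashv\}\cup\Sigma_\ell\cup H\cup\Sigma_r$. The {\bf legal
pairs} are the elements of
\[
\bigl((\{\vdash\}\cup\Sigma_\ell)\times(\Sigma_\ell\cup H)\bigr)\;\cup\;
\bigl((H\cup\Sigma_r)\times(\Sigma_r\cup\{\dashv\})\bigr).
\]
A word is {\bf legal} if all its pairs of consecutive symbols are legal. A
{\bf block} is a legal word which begins with $\vdash$ and ends with~$\dashv$.
The blocks are the words of $\vdash\Sigma_\ell^*H\Sigma_r^*\dashv$, that is, the
configurations of~$\mathcal A$.

A {\bf step} $v\to v'$ of $\mathcal A$ replaces the legal word $v$ of length~$3$
centred at the head by a legal word $v'$ of length~$3$. The first symbols of $v$
and $v'$ are both $\vdash$ or both in $\Sigma_\ell\cup H$. Their last symbols are
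both $\dashv$ or both in $H\cup\Sigma_r$. Consequently, replacing $v$ by $v'$ in
a block gives a block, and so does replacing $v'$ by~$v$.

\subsection{The gates and their construction}\label{gates}

Take $B=\{0,1,2\}$. Write $\Omega=\{\omega_1,\dots,\omega_s\}$ and encode
$\omega_l$ by the word
\[
\kappa(\omega_l)=\mathtt{11}\,\mathtt2^{\,l}\,\mathtt1\,\mathtt2^{\,s+1-l},
\]
whose length is $K=s+4$. We extend $\kappa$ to words by concatenation. A code
word contains $\mathtt{11}$ only at its beginning and it ends with~$\mathtt2$.
So two distinct occurrences of code words never overlap.

Call an occurrence of a code word in a row a {\bf letter}, and identify it with
the symbol it encodes. A letter is {\bf protected} if it satisfies the three
following conditions:
\begin{itemize}
\item it is $\vdash$, or it is immediately preceded by a letter with which it
forms a legal pair;
\item it is $\dashv$, or it is immediately followed by a letter with which it
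forms a legal pair;
\item if it belongs to $H$, then $\mathcal A$ has a step on the word formed by
this letter and its two neighbours.
\end{itemize}
A cell is protected if it belongs to a protected letter. This depends only on
the cells of its row within distance~$2K$.

Put $m=4K+1$. The {\bf gates of $M$} are of two kinds.
\begin{itemize}
\item {\bf Erasing gates}. For each word of $B^m$ whose central cell is non-zero
and not protected, exchange it with the word obtained by writing $0$ in that
cell.
\item {\bf Computing gates}. For each step $v\to v'$ with $v\ne v'$ and each
$p\in B^{K+1}$, exchange $\kappa(v)p$ and $\kappa(v')p$.
\end{itemize}
This finite list is computable from~$M$.

\begin{lemma}\label{erase}
If $M$ does not halt, then for each finite $y$ there is $\gamma\in\Gamma$ with
$\gamma y=0$. Hence, every energy conserved by the gates of $M$ is zero.
\end{lemma}

\begin{proof}
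It is enough to decrease the size of the support of a finite $y\ne0$. If a
non-zero cell is not protected, an erasing gate does this.

Otherwise, every non-zero cell belongs to a protected letter. Start from any
letter and follow its neighbours in both directions. As $y$ is finite, we reach
$\vdash$ on the left and $\dashv$ on the right, so we have found the code of a
block. By lemma~\ref{machine}, the run of $\mathcal A$ from this block stops.
Perform this run with computing gates, which do not change the support. At its
end, the letter of the head is not protected, and we erase one of its cells.

If $\Delta$ is conserved by the gates, we get $\Delta(y,0)=0$ for all finite~$y$.
Then $\Delta=0$ by lemma~\ref{cont}. \qed
\end{proof}

\begin{lemma}\label{keep}
If $M$ halts, there are infinitely many integer valued functions $f_n$, each
depending on finitely many cells, such that the energies $\Delta_{f_n}$ are
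linearly independent, take the value~$1$, and are conserved by the gates
of~$M$.
\end{lemma}

\begin{proof}
By lemma~\ref{machine}, there is an $\ell$ such that the set $\mathcal W$ of
blocks of length $\ell$ which start an infinite run is not empty. Put $f(y)=1$
if the cells $0,\dots,K\ell-1$ hold the code of a word of $\mathcal W$, and
$f(y)=0$ otherwise.

We claim that $f(gy)=f(y)$ for every $g=g_{j,i}$. As $g$ is an involution, we may
assume that $f(y)=1$. All cells of the block are then non-zero and protected, so
an erasing gate does not change them. A computing gate can only change the
cells of an occurrence of $\kappa(v)$ or $\kappa(v')$. Assume that this
occurrence meets the block. Then it shares a letter with the block. No legal
pair ends with $\vdash$ or begins with $\dashv$, so its three letters lie inside
the block. The gate therefore replaces the block either by its successor, or by
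a block of which it is the successor. In both cases the new block is
in~$\mathcal W$. This proves the claim.

The set of the $g_{j,i}$ is invariant under translations, so the claim holds for
all translates of~$f$. For $n\ge K\ell$, put $f_n(y)=f(y)f(\sigma^ny)$. Then
$\Delta_{f_n}$ is conserved by the gates. Let $y_n$ hold the code of a word of
$\mathcal W$ at the positions $0$ and $n$, and be $0$ elsewhere. It contains
exactly two letters~$\vdash$. Hence $\Delta_{f_{n'}}(0,y_n)$ is $1$ if $n'=n$ and
$0$ otherwise. \qed
\end{proof}

\section{A reversible automaton which operates the gates}

In this section, $g_1,\dots,g_J$ are arbitrary gates on~$B^m$. We add a driving
layer which consists of two tracks moving in opposite directions. Gates are
applied where the two tracks collide. Controlling a region by collisions of
signals which come from far away, and which later leave, is an idea found in
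Schaeffer's physically universal automaton, see \cite{Sch}. Here the signals
cannot be ordinary particles, since their number would be conserved. We replace
them by the spreading patterns of an additive rule.

\subsection{The driving layer}

A {\bf track} is a pair $(a,b)$ of configurations over the field~$\mathbb F_2$.
Let $u$ be the translation by one cell to the right. We use the following rule,
which is of second order in the sense of \cite{TM}:
\[
C(a,b)=(b,\;a+ub),\qquad C^{-1}(a,b)=(b+ua,\;a).
\]
Both $C$ and $C^{-1}$ send information to the right only. For every track $e$
and every $t\in\Z$, we have
\begin{equation}\label{basic}
C+C^{-1}=u,\qquad
\mathrm{supp}(C^te)\subseteq\mathrm{supp}(e)+\{0,\dots,|t|\}.
\end{equation}
A configuration of the {\bf driving layer} is a pair $z=(z^+,z^-)$ of tracks, so
this layer has $16$ states. Put $N=J+1$, so that $N\ge2$, and define
\[
L(z^+,z^-)=(u^{N}Cz^+,\;u^{-N}Cz^-).
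\]
This is an additive, reversible cellular automaton. We call $N$ and $-N$ the
{\bf speeds} of its two tracks.

The absence of conservation laws for some classes of chaotic automata is proved
in \cite{KT}. We need a statement of this kind for $L$ and for all energies. Its
proof uses the classical self-similarity of additive rules at times which are
powers of~$2$, see for instance \cite{Lind}.

\begin{lemma}\label{driver}
Let $\Theta$ be an energy on the driving layer which is conserved by $L^k$,
where $k\ge1$. Assume one of the following:
\begin{itemize}
\item[$(a)$] $\Lambda$ has no element of order $2$;
\item[$(b)$] $k=1$ and the energy is shift invariant.
\end{itemize}
Then $\Theta=0$.
\end{lemma}

\begin{proof}
For finite configurations $e$ and $e'$ of the layer, put
\[
\varphi_e(z)=\Theta(z,z+e),\qquad
\beta(e,e')=\sup_z|\varphi_e(z+e')-\varphi_e(z)|.
\]
Computing $\Theta(z,z+e+e')$ in two ways gives
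$\varphi_e(z+e')-\varphi_e(z)=\varphi_{e'}(z+e)-\varphi_{e'}(z)$. So $\beta$ is
symmetric. By the triangle inequality it is subadditive in $e'$, and hence also
in~$e$. As $\varphi_{L^ke}(L^kz)=\varphi_e(z)$, we have
$\beta(L^ke,L^ke')=\beta(e,e')$. Finally, lemma~\ref{cont} gives:
\begin{itemize}
\item[$(*)$] $\beta(e_n,e'_n)\to0$ if the supports of the $e_n$ have bounded size
and the distance between the supports of $e_n$ and $e'_n$ tends to infinity.
\end{itemize}

We first prove that $\beta=0$. By subadditivity, we may assume that $e$ lies on a
single track, of speed~$c$, and that $e'$ lies on a single track, of speed~$c'$.

By (\ref{basic}), we have $C^n+C^{-n}=\tau_n(u)$, where the polynomials $\tau_n$
over $\mathbb F_2$ are given by $\tau_0=0$, $\tau_1=u$ and
$\tau_{n+1}=u\tau_n+\tau_{n-1}$. Thus $\tau_k=u^k+\sum_{l\in E}u^l$ for some
$E\subseteq\{0,\dots,k-1\}$. Let $q$ be a power of $2$ and put $n=kq$. In
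characteristic~$2$, raising $C^k+C^{-k}=\tau_k(u)$ to the power $q$ gives
$C^n+C^{-n}=u^n+\sum_{l\in E}u^{lq}$. Therefore
\begin{equation}\label{split}
e=u^{-n}C^{n}e+u^{-n}C^{-n}e+\sum_{l\in E}u^{(l-k)q}e.
\end{equation}

Let $q$ tend to infinity. For each $l\in E$, $(*)$ gives
$\beta(u^{(l-k)q}e,e')\to0$. For the first two terms of (\ref{split}), apply
$L^{\mp n}$, which is a power of~$L^k$:
\[
\beta(u^{-n}C^{\pm n}e,\;e')=
\beta(u^{-n\mp cn}e,\;u^{\mp c'n}C^{\mp n}e').
\]
On the right-hand side, the first argument is a translate of~$e$. Take a cell in
the support of each argument, and subtract the first coordinate of the former
from that of the latter. By (\ref{basic}), the result is at a bounded distance
from the interval
\[
\pm(c-c')n+[n,2n].
\]
As $c-c'\in\{0,2N,-2N\}$ and $N\ge2$, this interval is at distance at least $n$
from~$0$. By $(*)$, these two terms also tend to~$0$. Now (\ref{split}) and
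subadditivity give $\beta(e,e')=0$.

It follows that $\varphi_e$ is constant on the finite configurations. By
continuity it is constant everywhere, say $\varphi_e=\theta(e)$. We have
$\theta(e+e')=\theta(e)+\theta(e')$, and so $2\theta(e)=0$. In case $(a)$, this
gives $\theta=0$. In case $(b)$, $\theta$ is invariant under $u$ and $L$, hence
under $C$ and $C^{-1}$ on each track. For $e$ on a single track, (\ref{basic})
then gives
\[
\theta(e)=\theta(ue)=\theta(Ce)+\theta(C^{-1}e)=2\theta(e)=0.
\]
In both cases, $\Theta=0$. \qed
\end{proof}

\subsection{The collisions and the automaton}\label{auto}

Let $i$ be a cell and $1\le j\le J$. We say that $z$ {\bf calls} $g_{j,i}$ if:
\begin{itemize}
\item among the cells $i-m+1,\dots,i+m-1$, the track $z^+$ is non-zero exactly
at~$i$;
\item among the cells $i+1,\dots,i+J$, the track $z^-$ is non-zero exactly
at~$i+j$.
\end{itemize}
At most one gate is called at a given cell, and two calls in the same row are at
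least $m$ cells apart. So the called gates act on disjoint sets of cells. Let
$R_z$ be the involution of $B^{\Z^d}$ which applies all of them. When $z$ is
finite, $R_z\in\Gamma$.

The {\bf automaton of the gates} and its inverse are
\[
F(z,y)=(Lz,\;R_zy),\qquad F^{-1}(z,y)=(L^{-1}z,\;R_{L^{-1}z}\,y).
\]
Both are cellular automata with $16|B|$ states, and their rules are computable
from the gates.

\begin{lemma}\label{collide}
If $z$ is finite, then $L^tz\to0$ as $|t|\to\infty$, and $L^tz$ calls no gate
when $|t|$ is large enough. Moreover, for each $j$ and $i$ there is a finite $z$
which calls $g_{j,i}$ only, and such that $L^tz$ calls no gate for $t\ne0$.
\end{lemma}

\begin{proof}
By (\ref{basic}), the two tracks of $L^tz$ have their supports in
\[
\mathrm{supp}(z^+)+Nt+\{0,\dots,|t|\}\quad\hbox{and}\quad
\mathrm{supp}(z^-)-Nt+\{0,\dots,|t|\}.
\]
As $N\ge2$, these sets go to infinity in opposite directions. This proves the
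first assertion.

For the second, take $z^+$ with support $\{i\}$ and $z^-$ with support
$\{i+j\}$. Then $z$ calls $g_{j,i}$ only. At time $t$, the offset from a non-zero
cell of the first track to a non-zero cell of the second lies in
$j-2Nt+[-|t|,|t|]$. It is at most $J-2N+1<1$ for $t\ge1$, and at least $2N>J$ for
$t\le-1$. A call requires an offset in $[1,J]$. \qed
\end{proof}

\subsection{The energies conserved by the automaton}

The {\bf lift} of an energy $\Delta_0$ on $B^{\Z^d}$ is the energy which gives
the value $\Delta_0(y,y')$ to the pair $((z,y),(z',y'))$.

\begin{theorem}\label{transfer}
Let $F$ be the automaton of the gates $g_1,\dots,g_J$. The lift of an energy
conserved by the gates is conserved by~$F$. Conversely, let $\Delta$ be an energy
conserved by $F^k$, where $k\ge1$, and assume $(a)$ or $(b)$ of
lemma~\ref{driver}. Then $\Delta$ is the lift of an energy conserved by the
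gates.
\end{theorem}

\begin{proof}
Let $\Delta_0$ be conserved by the gates. When $z$ and $z'$ are finite, $R_z$ and
$R_{z'}$ belong to $\Gamma$, so that
$\Delta_0(R_zy,R_{z'}y')=\Delta_0(y,y')$. For arbitrary asymptotic $z$ and~$z'$,
replace both by $0$ outside larger and larger balls. The configurations $R_zy$
and $R_{z'}y'$ obtained in this way differ only inside a fixed finite set. By
lemma~\ref{cont}, the equality passes to the limit.

For the converse, put $\Delta_z(y,y')=\Delta((z,y),(z,y'))$. In particular,
$\Delta_0$ is the energy on $B^{\Z^d}$ obtained for $z=0$. Note that $\Delta$ is
conserved by $F^t$ for every multiple $t$ of $k$, positive or negative.

Let $z$ be finite. By lemma~\ref{collide}, there is $h_z\in\Gamma$ such that
$F^t(z,y)=(L^tz,h_zy)$ for all $y$ and all large~$t$. Let $t$ tend to $+\infty$
along the multiples of~$k$. As $L^tz\to0$, continuity gives
\begin{equation}\label{future}
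\Delta_z(y,y')=\Delta_0(h_zy,h_zy').
\end{equation}

Fix $g=g_{j,i}$, and take the configuration $z$ given by the second part of
lemma~\ref{collide}. Then $h_z=g$. On the other hand, $F^t(z,y)=(L^tz,y)$ for all
$t<0$. Letting $t$ tend to $-\infty$, we get $\Delta_z=\Delta_0$ for this~$z$.
Comparing with (\ref{future}), we obtain
\begin{equation}\label{diag}
\Delta_0(gy,gy')=\Delta_0(y,y').
\end{equation}

This identity has two consequences. First, it extends to all elements
of~$\Gamma$. So (\ref{future}) gives $\Delta_z=\Delta_0$ for every finite~$z$,
and then for every $z$ by continuity. Second, $\Delta_0$ is conserved by the
gates. Indeed, $g_j$ fixes some word, because $|B^m|\ge4$. Hence each $y$ is
asymptotic to some $y'$ with $gy'=y'$. Then (\ref{diag}) reads
$\Delta_0(gy,y')=\Delta_0(y,y')$, that is, $\Delta_0(y,gy)=0$.

Let $\Delta'$ be $\Delta$ minus the lift of~$\Delta_0$. By the first part of the
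theorem, $\Delta'$ is conserved by~$F^k$. It vanishes on the pairs which have the
same driving layer. Therefore
\[
\Delta'((z,y),(z',y'))=\Delta'((z,\bar y),(z',\bar y))
\]
for every $\bar y$ asymptotic to~$y$. Letting $\bar y$ tend to $0$, we see that
this value is $\Theta(z,z')=\Delta'((z,0),(z',0))$, whatever $y$ and $y'$ are. So
$\Theta$ is an energy on the driving layer which is conserved by~$L^k$. It is
shift invariant if $\Delta$ is. By lemma~\ref{driver}, $\Theta=0$, and hence
$\Delta'=0$. \qed
\end{proof}

\section{About the conservation laws of a reversible cellular automaton}

\subsection{Proof of the main theorem}

Let $F_M$ be the automaton which section~\ref{auto} attaches to the gates of
section~\ref{gates}. It has $16\cdot3=48$ states, and the rules of $F_M$ and
$F_M^{-1}$ are computable from~$M$. We have the following sharper form of
theorem~\ref{main}.

\begin{theorem}\label{sharp}
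If $M$ halts, then $F_M$ has infinitely many independent, integer valued
conservation laws, and it has a non-trivial law with values in each non-zero
abelian group.

If $M$ does not halt, then $F_M$ has no non-trivial conservation law with values
in any abelian group. Moreover, no power $F_M^k$ with $k\ge1$ conserves a
non-zero real energy.
\end{theorem}

\begin{proof}
Assume that $M$ halts. By lemma~\ref{keep} and theorem~\ref{transfer}, the
functions $(z,y)\mapsto f_n(y)$ are independent conservation laws. As
$\Delta_{f_n}$ takes the value $1$, multiplying $f_n$ by a non-zero element of an
abelian group gives a non-trivial law with values in that group.

Assume that $M$ does not halt. A law $f$ with values in an abelian group gives a
shift invariant energy $\Delta_f$ for the discrete metric, so that $(b)$ holds.
For a real energy conserved by $F_M^k$, $(a)$ holds. In both cases,
theorem~\ref{transfer} shows that the energy is the lift of an energy conserved
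by the gates of~$M$. It is zero by lemma~\ref{erase}. \qed
\end{proof}

As halting on the blank tape is undecidable, theorem~\ref{main} follows.

\subsection{Three consequences}

In this subsection all laws are real. The {\bf range} of $f$ is the least radius
of a ball around the origin which contains the cells on which $f$ depends.

\begin{corollary}
The existence of a non-trivial conservation law for reversible automata with
$48$ states is $\Sigma^0_1$-complete. No computable function of the radius of the
automaton bounds the least range of such a law, when there is one.
\end{corollary}

\begin{proof}
It is enough to test conservation and triviality on pairs which differ only at
the origin. For a given range, each of the two conditions is therefore a finite
system of linear equations with integer coefficients in the values of~$f$, as in
\cite{HT}. So the existence of a non-trivial law of at most that range is
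decidable. Both assertions now follow from theorem~\ref{sharp}. \qed
\end{proof}

We may also bound the neighbourhood instead of the number of states.

\begin{corollary}
The existence of a non-trivial conservation law is undecidable for the
reversible automata $F$ such that both $F$ and $F^{-1}$ have radius~$1$.
\end{corollary}

\begin{proof}
The automaton $F_M$ acts on each row separately. Let $\rho$ bound the radii of
$F_M$ and $F_M^{-1}$, and group the cells of each row into segments of
length~$\rho$. We get an automaton of the required kind. If $M$ halts, each law
of $F_M$, summed over a segment, is a law of the new automaton with the same
energy. Conversely, a law of the new automaton defines a real energy conserved
by~$F_M$. If $M$ does not halt, this energy is zero by theorem~\ref{sharp}, which
does not require it to be shift invariant. \qed
\end{proof}

For the last consequence, we use a result of \cite{KT} on a surjective
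automaton $F$ and a real function $f$ of finitely many cells. If $f$ is a
conservation law, then $F$ maps the set of shift invariant Gibbs measures of
$\Delta_f$ onto itself. Conversely, if $F$ maps some Gibbs measure of $\Delta_f$
to a Gibbs measure of $\Delta_f$, then $f$ is a conservation law.

\begin{corollary}
No algorithm decides whether a one-dimensional reversible cellular automaton
with $48$ states preserves a stationary Markov measure, of finite order and full
support, other than the uniform measure.
\end{corollary}

\begin{proof}
For $d=1$, each $\Delta_f$ has a unique Gibbs measure. The measures so obtained
are exactly the stationary Markov measures of finite order and full support, and
the measure is uniform exactly when $\Delta_f=0$, see \cite{Geo}. By the result
just quoted, the automaton preserves a non-uniform measure of this kind if and
only if it has a non-trivial conservation law. \qed
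\end{proof}

\section{Conclusion}

Reversibility does not make the existence of conservation laws decidable. By
theorem~\ref{transfer}, the laws of reversible automata are at least as varied as
the additive invariants of finite systems of reversible rewriting rules which
preserve length.

Two questions are left open. Our construction uses $48$ states, and we do not
know whether two states are enough. Also, the energies which we exclude depend
continuously on the configuration. The proof says nothing about conserved
densities which are only square integrable for the uniform measure.

\end{document}
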